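\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,bbm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
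\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Complete intersections and Mori dream spaces]
{Parameter spaces of codimension $2$ complete intersections that are not Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bar{H}$ be the projective bundle parametrizing complete intersections of degrees $d_1<d_2$ in $\PP^N$. Benoist proved that $\bar{H}$ is a Mori dream space if $N=1$ or $d_1=1$, and asked whether it always is. We show that, in characteristic $0$, it is not one when $d_1\geq 2$ and $Nd_1\leq (N-1)d_2$. When $N\geq 4$, $d_1\geq 3$ and $d_2=d_1+2$, we show that the first flip of its MMP does not exist. We also prove that $\bar{H}$ is a Mori dream space for conics and cubics in the plane. This settles the question whenever $d_2\geq 2d_1$, or $d_2\leq N$, or $d_1=2$.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{The Mori dream space question}

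The base field $\kk$ is algebraically closed of characteristic $0$. Fix integers $N\geq 1$ and $1\leq d_1<d_2$, and set
$$e:=d_2-d_1,\qquad S_l:=H^0(\PP^N,\cO(l)),\qquad \bar{H}_l:=\PP(S_l).$$
Following Benoist \cite{B12}, we write $\bar{H}_{d_1,d_2}=\bar{H}^{(N)}_{d_1,d_2}$ for the variety of pairs $[F,G]$, where $F\in S_{d_1}$ and $G\in S_{d_2}/FS_e$ are non-zero and taken up to scalars. It is a projective bundle over $\bar{H}_{d_1}$. For $N\geq 2$, it compactifies the Hilbert scheme of complete intersections of degrees $(d_1,d_2)$. We denote by $\cO(l_1,l_2)$ the line bundle whose sections have degree $l_1$ in $F$ and $l_2$ in $G$.

In order to construct complete families of smooth complete intersections, Benoist proposed to run the minimal model program (MMP) on this variety. This led him to the next question (\cite{B12} Question 0.3, asked again in \cite{B26} Question 1.6).

\begin{quest}\label{qMDS}
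Is $\bar{H}_{d_1,d_2}$ always a Mori dream space, in the sense of \cite{HK}?
\end{quest}

He showed that it is one when $d_1=1$ and when $N=1$ (\cite{B12} Theorems 0.7 and 0.8, \cite{B26} Theorem 1.3). For arbitrary $N$, $d_1$ and $d_2$, he described the first contraction of the MMP (\cite{B12} Theorem 0.6), and left the existence of its flip open.

\subsection{Main theorems}

The first section gives a negative answer to Question \ref{qMDS} in every dimension $N\geq 2$, and for every pair of degrees with $d_1\geq 2$.

\begin{thm}[Failure of finite generation]\label{th1}
If $d_1\geq 2$ and $Nd_1\leq (N-1)d_2$, then $\bar{H}_{d_1,d_2}$ is not a Mori dream space.
\end{thm}

The proof compares characteristics. If the Cox ring were finitely generated, then for almost all $p$, every section of a line bundle modulo $p$ would lift to characteristic $0$. We exhibit a point that lies in the stable base locus of $\cO(e,1)$ in characteristic $0$, but not modulo any prime $p\equiv 1 \pmod e$.

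\vspace{1em}

In the second section, we reach degrees whose ratio is arbitrarily close to $1$ while $N$ stays fixed. There, the MMP stops at its first step.

\begin{thm}[The first flip]\label{th2}
If $N\geq 4$, $d_1\geq 3$ and $d_2=d_1+2$, then the first contraction of $\bar{H}_{d_1,d_2}$ is small and has no flip. In particular, $\bar{H}_{d_1,d_2}$ is not a Mori dream space.
\end{thm}

We compute the formal neighbourhood of a special contracted curve. The algebra that should define the flip turns out to have the Cox ring of $\bar{H}^{(N-2)}_{2,d_1+1}$ as a quotient, and Theorem \ref{th1} applies to the latter.

\vspace{1em}

When $d_1=2$ and $N\geq 2$, only one case escapes Theorem \ref{th1}. The third section shows that it is a genuine exception.

\begin{thm}[Six points on a conic]\label{th3}
The variety $\bar{H}^{(2)}_{2,3}$ is log Fano, hence a Mori dream space.
\end{thm}

Together with Benoist's two positive results, these theorems give:

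\begin{cor}\label{cor}\hspace{1em}
\begin{enumerate}
\item[(i)] Suppose that $d_2\geq 2d_1$, or that $d_2\leq N$, or that $N\geq 4$ and $d_2=d_1+2$. Then $\bar{H}_{d_1,d_2}$ is a Mori dream space if and only if $N=1$ or $d_1=1$.
\item[(ii)] The variety $\bar{H}_{2,d_2}$ is a Mori dream space if and only if $N=1$ or $(N,d_2)=(2,3)$.
\end{enumerate}
\end{cor}

The range $d_2\leq N$ includes all Fano and Calabi--Yau complete intersections of codimension $2$ with distinct degrees.

\subsection{The remaining degrees}

We do not obtain a full classification. The cases left open are those with $N\geq 2$, $d_1\geq 3$ and $d_2/d_1<N/(N-1)$ that are not covered by Theorem \ref{th2}. For given degrees, they involve only finitely many values of $N$. For given $N$, they make up a proportion $1/N$ of the pairs of degrees, ordered by $d_2$. We do not know whether any of them is a Mori dream space. Our results also leave Question \ref{qMDS} open in positive characteristic.

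\subsection{Related works}

The case $(N,d_1,d_2)=(3,2,3)$ of Question \ref{qMDS} goes back to Casalaina-Martin, Jensen and Laza (\cite{CMJL} \S 1.3), who met it in their study of genus $4$ curves. It is one of the cases of Theorem \ref{th1}.

Benoist observed in \cite{B12} \S 0.3 that the Cox ring of $\bar{H}_{d_1,d_2}$ is the ring of invariants of the linear action $H\cdot(F,G)=(F,G+HF)$ of the vector group $S_e$. Theorems \ref{th1} and \ref{th2} therefore provide counterexamples to Hilbert's fourteenth problem, the first of which was found by Nagata \cite{Nagata}.

Other rings are known to fail to be finitely generated in characteristic $0$ while acquiring extra elements modulo $p$: see Kurano's analysis \cite{Kurano} of Roberts' examples, and the symbolic Rees algebras of Goto, Nishida and Watanabe \cite{GNW}. The compatibility of a finitely generated Cox ring with reduction modulo $p$ is an idea that appears in \cite{GOST} Lemma 2.19; we give a direct proof of the case we need. Our sections modulo $p$ are variants of the classical expression for the Hasse--Witt matrix of a hypersurface (see \cite{Katz} \S 2.3). We were guided to them by the fact that vector-valued Siegel modular forms of genus $2$ do not form a finitely generated ring (see \cite{CFG}). The linearization of a formal neighbourhood in Section \ref{secflip} follows Grauert's method \cite{Grauert}.

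\section{Invariants that do not lift}\label{secinv}

In this section, we suppose that $N\geq 2$. We denote the coordinates of $\PP^N$ by $X_0,\dots,X_N$, and use the letters $x,y,z,u$ for distinct coordinates among them.

\subsection{The Cox ring and its reductions}

For a commutative ring $B$, let $R_B$ be the ring of polynomials $\Phi$ over $B$ in the coefficients of $F$ and $G$ that satisfy
\begin{equation}\label{inv}
\Phi(F,G+HF)=\Phi(F,G),
\end{equation}
where $H$ is the form of degree $e$ with indeterminate coefficients. This ring is bigraded by the degrees in $F$ and in $G$. Being the kernel of a linear map, it commutes with flat extensions of $B$. The locus where $F=0$ or $F$ divides $G$ has codimension $\geq 2$ in $S_{d_1}\oplus S_{d_2}$, so $R_{\kk}$ is the Cox ring of $\bar{H}_{d_1,d_2}$. By \cite{HK} Proposition 2.9, $\bar{H}_{d_1,d_2}$ is a Mori dream space if and only if $R_{\kk}$ is finitely generated.

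Let $a_i\in R_{\ZZ}$ be the coefficient of $X_i^{d_1}$ in $F$.

\begin{lem}\label{loc}
Let $B$ be a commutative ring.
\begin{enumerate}
\item[(i)] The ring $R_{\ZZ}[a_i^{-1}]$ is finitely generated, and $R_B[a_i^{-1}]=R_{\ZZ}[a_i^{-1}]\otimes B$.
\item[(ii)] One has $R_B=R_B[a_0^{-1}]\cap R_B[a_1^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Once $a_i$ is inverted, one can write uniquely $G=QF+r$, where $r$ has degree $<d_1$ in $X_i$. The coefficients of $F$, $Q$ and $r$ form a new system of coordinates, in which \eqref{inv} says that $\Phi$ does not involve $Q$. So $R_B[a_i^{-1}]$ is the polynomial ring over $B$ in the coefficients of $F$ and $r$, with $a_i$ inverted. This proves (i). Assertion (ii) holds because a polynomial ring in which $a_0$ and $a_1$ are two of the variables is the intersection of its localizations at $a_0$ and at $a_1$.
\end{proof}

\begin{prop}\label{lift}
If $R_{\kk}$ is finitely generated, then $R_{\ZZ}\to R_{\FF_p}$ is surjective for all but finitely many primes $p$.
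\end{prop}

\begin{proof}
Since $R_{\kk}=R_{\ZZ}\otimes\kk$, there is a finitely generated subring $A\subset R_{\ZZ}$ with $A\otimes\QQ=R_{\QQ}$. By Lemma \ref{loc} (i), we may enlarge it so that $a_i\in A$ and $A[a_i^{-1}]=R_{\ZZ}[a_i^{-1}]$ for $i=0,1$. Consider the augmented Koszul complex
\begin{equation}\label{koszul}
0\to A\to A^2\to A\to A/(a_0,a_1)\to 0.
\end{equation}
By Lemma \ref{loc} (ii), $(a_0,a_1)$ is a regular sequence in $R_{\QQ}$, so \eqref{koszul} becomes exact over $\QQ$. Its homology is a finitely generated $A$-module, hence is killed by a non-zero integer $n$. By generic freeness, we may choose $n$ so that $A/(a_0,a_1)$ becomes flat over $\ZZ[1/n]$. After inverting $n$, \eqref{koszul} is then a bounded exact complex of flat modules, so it remains exact modulo any prime $p\nmid n$.

For such a prime, the ideal $(a_0,a_1)$ has depth $2$ on $\bar{A}:=A/pA$. Consequently, $\bar{A}$ is the kernel of the difference map
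$\bar{A}[a_0^{-1}]\oplus\bar{A}[a_1^{-1}]\to\bar{A}[(a_0a_1)^{-1}]$.
By Lemma \ref{loc}, this kernel is $R_{\FF_p}$.
\end{proof}

\subsection{Hasse invariants}

\begin{prop}\label{hasse}
Let $M$ and $M'$ be monomials of degrees $d_1$ and $d_2$. Suppose that all the exponents of $M'$ are $\leq e$, and that some variable divides $M$ but not $M'$. Let $p=el+1$ be a prime, and let $\Phi_p(F,G)$ be the coefficient of $M^{p-1}M'^{\,l}$ in $F^{p-1}G^l$. Then $\Phi_p$ defines an element of $R_{\FF_p}$ of bidegree $(el,l)$, and $\Phi_p(M,M')=1$.
\end{prop}

\begin{proof}
Only \eqref{inv} needs to be checked. The form $F^{p-1}((G+HF)^l-G^l)$ is a multiple of $F^p$. In characteristic $p$, each of its monomials is therefore divisible by $M''^{\,p}$ for some monomial $M''$ of degree $d_1$.

Suppose that such an $M''^{\,p}$ divides $M^{p-1}M'^{\,l}$. If $m_i$, $m'_i$, $m''_i$ are the exponents of $X_i$ in $M$, $M'$, $M''$, then
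$$pm_i''\leq (p-1)m_i+lm_i'\leq (p-1)(m_i+1).$$
Hence $m_i''\leq m_i$ for all $i$, and $M''=M$ because the degrees agree. It follows that $M$ divides $M'^{\,l}$, contrary to our hypothesis. So $M^{p-1}M'^{\,l}$ does not occur in $F^{p-1}((G+HF)^l-G^l)$.
\end{proof}

\subsection{Base points in characteristic $0$}

Fix $l\geq 1$, and let $W$ be the dual of the part of bidegree $(el,l)$ of $R_{\kk}$. It is a finite-dimensional representation of $GL(S_1)$. Evaluation defines an equivariant polynomial map $\sigma:S_{d_1}\oplus S_{d_2}\to W$. Over any $\kk$-algebra, it satisfies
\begin{equation}\label{sigma}
\sigma(F,G+HF)=\sigma(F,G)\quad\textrm{and}\quad\sigma(\lambda F,\mu G)=(\lambda^e\mu)^l\,\sigma(F,G).
\end{equation}
We view the Lie algebra of $GL(S_1)$ as the span of the derivations $X_i\partial_{X_j}$. If $D$ belongs to it, then $D\cdot\sigma(F,G)=d\sigma_{(F,G)}(DF,DG)$.

The two lemmas below rely on the following facts about finite-dimensional representations of $\mathfrak{sl}_2$. Let $w\in W$ be killed by $x\partial_u$, and suppose that $(x\partial_x-u\partial_u)\cdot w=nw$. If $n<0$, then $w=0$. If $n=0$, then $w$ is also killed by $u\partial_x$.

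\begin{lem}\label{van1}
Let $P$ be a monomial of degree $d_1-1$ that is divisible by $u$, and involves neither $x$ nor $y$. Then $\sigma(yP,x^euP)=0$.
\end{lem}

\begin{proof}
Let $\nu\geq 1$ be the exponent of $u$ in $P$, and set
$$\phi:=x\partial_u(yP)=\nu xyP/u,\qquad \gamma:=x\partial_u(x^euP)=(\nu+1)x^{e+1}P.$$
Let $t$ be an indeterminate, let $\varepsilon^2=0$, and consider
$$\Sigma:=\sigma\big((y+tx)P+\varepsilon\phi,\ x^euP+\varepsilon\gamma\big)\in W\otimes\kk[\varepsilon][t].$$
We are going to express $\Sigma$ in terms of $\tau:=1/t$. We have $x^e=(-\tau y)^e+(y+tx)h$, where $h=\tau\sum_{i=0}^{e-1}x^{e-1-i}(-\tau y)^i$. Subtracting $uh$ times the first argument of $\sigma$ from the second one turns the latter into
$$(-\tau y)^euP+\varepsilon\big((\nu+1)x^{e+1}-\nu xyh\big)P.$$
The binary form in parentheses has degree $e+1$. Setting $x=-\tau y$ shows that it is congruent to $\kappa(-\tau y)^{e+1}$ modulo $y+tx$, where $\kappa=\nu+1+e\nu$. We may replace it by $\kappa(-\tau y)^{e+1}$, by applying \eqref{sigma} with $H$ a multiple of $\varepsilon$. We then take the factor $t$ out of the first argument and the factor $(-\tau)^e$ out of the second, and get
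\begin{equation}\label{infty}
\Sigma=(-1)^{el}\,\sigma\big((x+\tau y)P+\varepsilon\tau\phi,\ y^euP-\varepsilon\tau\kappa y^{e+1}P\big).
\end{equation}
The coefficient of $\varepsilon$ in $\Sigma$ is a polynomial in $t$. By \eqref{infty}, it is also a polynomial in $1/t$ without constant term, so it is zero. At $t=0$, this says that $x\partial_u$ kills $\sigma(yP,x^euP)$.

By \eqref{sigma}, $x\partial_x-u\partial_u$ multiplies this vector by $l(-e\nu+e-\nu-1)$. This number is negative, so the vector vanishes.
\end{proof}

When $e=1$, the monomials of Lemma \ref{van1} never satisfy the hypotheses of Proposition \ref{hasse}, and we need another base point.

\begin{lem}\label{van2}
Suppose that $e=1$. Let $P$ be a squarefree monomial of degree $d_1-1$ that is divisible by $u$, and involves none of $x$, $y$, $z$. Then $\sigma(zP,xyP)=0$.
\end{lem}

\begin{proof}
Set $\sigma_0:=\sigma(zP,xyP)$, and let $SL_3$ act on the variables $x,y,z$. By \eqref{sigma}, $\sigma_0$ is fixed by the diagonal torus of $SL_3$, and is killed by $z\partial_x$ and $z\partial_y$. It is thus also killed by $x\partial_z$ and $y\partial_z$. These four derivations generate $\mathfrak{sl}_3$, so $\sigma_0$ is $SL_3$-invariant. Therefore, the linear map
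$$v:\langle x,y,z\rangle\to W,\qquad v(\ell):=\ell\partial_u\cdot\sigma_0$$
is $SL_3$-equivariant.

If $q$ is a quadratic form and $c$ is a cubic form in $x,y,z$, let $\alpha(q)$ and $\beta(c)$ be the images of $(qP/u,0)$ and $(0,cP/u)$ under $d\sigma_{(zP,xyP)}$. Then $v(x)=\alpha(xz)+\beta(x^2y)$. Let $g_t$ be the substitution $x\mapsto x+tz$. For $\varepsilon^2=0$, equivariance and \eqref{sigma} give
\begin{align*}
g_t\cdot\sigma(zP+\varepsilon qP/u,\ xyP)&=\sigma\big(zP+\varepsilon g_t(q)P/u,\ xyP+tyzP\big)\\
&=\sigma\big(zP+\varepsilon g_t(q)P/u,\ xyP-\varepsilon ty\,g_t(q)P/u\big).
\end{align*}
Taking the coefficient of $\varepsilon t$, and then exchanging the roles of $x$ and $y$, we find
$$z\partial_x\cdot\alpha(q)=\alpha(z\partial_xq)-\beta(yq),\qquad z\partial_y\cdot\alpha(q)=\alpha(z\partial_yq)-\beta(xq).$$
In particular, $z\partial_x\cdot\alpha(x^2)=2\alpha(xz)-\beta(x^2y)$ and $z\partial_y\cdot\alpha(xy)=\alpha(xz)-\beta(x^2y)$. Hence
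\begin{equation}\label{vx}
v(x)=2\,z\partial_x\cdot\alpha(x^2)-3\,z\partial_y\cdot\alpha(xy).
\end{equation}

Let $\pr$ be the $SL_3$-equivariant projection of $W$ onto its isotypic component of type $\langle x,y,z\rangle$. It fixes $v(x)$. The vectors $\alpha(x^2)$ and $\alpha(xy)$ have the same weights as $x^2/z$ and $xy/z$. These are not weights of $\langle x,y,z\rangle$, so $\pr$ kills both vectors. Applying $\pr$ to \eqref{vx} shows that $x\partial_u\cdot\sigma_0=v(x)=0$. Since $x\partial_x-u\partial_u$ multiplies $\sigma_0$ by $-l<0$, we conclude that $\sigma_0=0$.
\end{proof}

\subsection{Failure of finite generation}

\begin{thm}[Theorem \ref{th1}]\label{th1'}
If $d_1\geq 2$ and $Nd_1\leq (N-1)d_2$, the ring $R_{\kk}$ is not finitely generated, and $\bar{H}_{d_1,d_2}$ is not a Mori dream space.
\end{thm}

\begin{proof}
The hypothesis reads $2\leq d_1\leq (N-1)e$. We first choose two monomials.

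If $e\geq 2$, there is a monomial of degree $d_1$ in the $N-1$ variables other than $x,y$ that is divisible by $u^2$ and has all its exponents $\leq e$. Write it as $uP$, and set $(M,M'):=(yP,x^euP)$.

If $e=1$, there is a squarefree monomial $P$ of degree $d_1-1\geq 1$ in the $N-2$ variables other than $x,y,z$. Set $(M,M'):=(zP,xyP)$.

In both cases, Proposition \ref{hasse} applies to $(M,M')$. Suppose that $R_{\kk}$ is finitely generated. There are infinitely many primes of the form $p=el+1$. By Proposition \ref{lift}, for one of them, $\Phi_p$ is the reduction of some $\Phi\in R_{\ZZ}$, which we may take to be of bidegree $(el,l)$. The integer $\Phi(M,M')$ is then congruent to $1$ modulo $p$. But it is zero, by Lemma \ref{van1} if $e\geq 2$ and by Lemma \ref{van2} if $e=1$. This is a contradiction.
\end{proof}

\begin{rem}
The proof shows that, in the range of Theorem \ref{th1'}, the section $\Phi_p$ fails to lift for every prime $p\equiv 1\pmod e$. The numerical hypothesis is the limit of this construction: in Proposition \ref{hasse}, $M'$ involves at most $N$ variables, which forces $d_2\leq Ne$, that is $Nd_1\leq (N-1)d_2$.
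\end{rem}

\section{The first flip}\label{secflip}

In this section, $N\geq 4$, $d_1\geq 3$ and $e=2$. We set $X:=\bar{H}_{d_1,d_1+2}$.

The first contraction $c:X\to X_0$ is the one induced by $\cO(3,1)$. Let $\bar{H}_{1,1}$ be the variety of flags $\langle L\rangle\subset\langle L,\Lambda\rangle$ of dimensions $1$ and $2$ in $S_1$. By \cite{B12} Theorem 0.6, the exceptional locus of $c$ is the image $Z$ of the injective morphism
$$i:\bar{H}_{d_1-1}\times\bar{H}_{1,1}\to X,\qquad (P,[L,\Lambda])\mapsto[PL,P\Lambda^3],$$
and the contracted curves are those on which $\langle P\rangle$ and $\langle L,\Lambda\rangle$ are constant. Each of these curves is thus, as a set, a fiber of $c$. The line bundle $\cO(1,0)$ has degree $1$ on them. So, if $c$ is small, its flip exists if and only if the $\cO_{X_0}$-algebra
\begin{equation}\label{flipalg}
\bigoplus_{n\geq 0}c_*\cO(-n,0)
\end{equation}
is finitely generated (\cite{KM} Lemma 6.2 and Corollary 6.4).

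\subsection{The normal bundle of the exceptional locus}

Set $U:=\langle x,y\rangle$, let $\fu$ be the ideal $(x,y)$, and let $T_j$ be the space of degree $j$ forms in the other $N-1$ variables. The vector group $\Hom(U,T_1)\subset GL(S_1)$ acts simply transitively on the planes of $S_1$ that are complementary to $T_1$. Using this action, we identify an open subset of $\bar{H}_{d_1-1}\times\bar{H}_{1,1}$ with
$$\PP(U)\times\{P\in S_{d_1-1}\textrm{ monic in }x\}\times\Hom(U,T_1).$$
Let $b$ be the point $(x^{d_1-1},0)$ of the product of the last two factors. Let $B$ be an affine open neighbourhood of $b$, and set $Z_B:=\PP(U)\times B$. We write $L=t_1x+t_2y$ and $P=P_0+P_+$, with $P_0\in T_{d_1-1}$ and $P_+\in\fu$. The coefficients of $P_0$ are part of a system of affine coordinates on $B$ centered at $b$.

We describe bundles on $Z_B$ by homogeneous coordinates. We give weight $-1$ to $t_1$ and $t_2$, weight $0$ to functions on $B$, and weight $j$ to the fiber coordinate of $\cO(-j)$. Sections of the pull-back of $\cO(-n)$ to a total space are then functions of weight $n$. Let $\cW$ be the extension of $T_2\otimes\cO(-1)$ by $T_{d_1+1}\otimes\cO(-3)$ that has fiber coordinates $(w,g_j)\in T_2\times T_{d_1+1}$ over $\{t_j\neq 0\}$, of weights $1$ and $3$, glued by
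\begin{equation}\label{glue}
g_2=g_1+\frac{P_0\,w}{t_1t_2}.
\end{equation}

\begin{prop}\label{normal}
The morphism $i$ is a closed immersion. If $B$ is small enough, its normal bundle $\cN$ over $Z_B$ is the direct sum of $\cW^{\oplus 2}$ and of copies of $\cO(-2)$ and $\cO(-3)$. In particular, $c$ is small.
\end{prop}

\begin{proof}
By homogeneity, it suffices to compute at points where $\langle L,\Lambda\rangle=U$. We normalize $\Lambda$ by $L\wedge\Lambda=x\wedge y$. The tangent space to $X$ at $[F,G]=[PL,P\Lambda^3]$ is the quotient of $S_{d_1}\oplus S_{d_1+2}$ by the span of $(F,0)$, $(0,G)$ and $0\oplus FS_2$. Let $V\subset S_{d_1}\oplus S_{d_1+2}$ be the preimage of the image of $di$. It is spanned by these vectors, by the $(AL,A\Lambda^3)$ for $A\in S_{d_1-1}$, and by the $(P\ell,3P\Lambda^2\ell')$ for $\ell,\ell'\in S_1$.

Consider the ideals $I:=(L,\Lambda^3)=(L)+\fu^3$ and $J:=(L^2,L\Lambda^2,\Lambda^3)=(L^2)+\fu^3$. As in \cite{B12} \S 3.1, we use the map
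$$\mu:S_{d_1}\oplus S_{d_1+2}\to I_{d_1+3},\qquad \mu(\phi,\gamma):=L\gamma-\Lambda^3\phi.$$
It is surjective, its kernel consists of the $(AL,A\Lambda^3)$, and $\mu(V)=PJ_4$. Since $\dim J_4=\dim S_2+2N$, the rank of $di$ is
$$\dim S_{d_1-1}+\dim J_4-(2+\dim S_2)=(\dim S_{d_1-1}-1)+(2N-1).$$
This is the dimension of the source of $i$, so $i$ is a closed immersion.

Adding a multiple of $L$ to $\Lambda$ replaces $\Lambda^3$ by $\Lambda^3+HL$ and $\gamma$ by $\gamma+H\phi$, for some $H\in S_2$. This does not change $\mu(\phi,\gamma)$. Replacing $(L,\Lambda)$ by $(\lambda L,\lambda^{-1}\Lambda)$ replaces $(\phi,\gamma)$ by $(\lambda\phi,\lambda^{-3}\gamma)$, and multiplies $\mu(\phi,\gamma)$ by $\lambda^{-2}$. So $\mu$ induces an isomorphism of bundles
$$\cN\simeq (I_{d_1+3}/PJ_4)\otimes\cO(-2).$$

Sorting monomials by their degree in $x,y$ gives
$$I_{d_1+3}=L\cdot T_{d_1+2}\,\oplus\, L\cdot(U\otimes T_{d_1+1})\,\oplus\,(\fu^3)_{d_1+3},\qquad J_4=L^2\cdot T_2\,\oplus\,(\fu^3)_4.$$
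For $h\in T_2$, the components of $PL^2h$ are $0$, $L\cdot LP_0h$ and $P_+L^2h$. Consider the vector bundle $K:=(\fu^3)_{d_1+3}/P(\fu^3)_4$ on $B$. Multiplication by $P_+$ defines a morphism $\Sym^2U\otimes T_2\otimes\cO_B\to K$, which is injective on the fiber at $b$. After shrinking $B$, it is the inclusion of a direct summand with trivial complement. Hence $\cN$ is the direct sum of copies of $\cO(-2)$ and $\cO(-3)$, and of the cokernel of
\begin{align*}
T_2\otimes\cO(-4)&\to\big(U\otimes T_{d_1+1}\otimes\cO(-3)\big)\oplus\big(\Sym^2U\otimes T_2\otimes\cO(-2)\big),\\
h&\mapsto (LP_0h,\ L^2h).
\end{align*}

Write an element of the target as $(xv+yv',\ x^2s_0+2xys_1+y^2s_2)$, and set
\begin{alignat*}{3}
w&:=t_2s_0-t_1s_1,\qquad & g_1&:=v-P_0s_0/t_1,\qquad & g_2&:=v-P_0s_1/t_2,\\
w'&:=t_2s_1-t_1s_2,\qquad & g'_1&:=v'-P_0s_1/t_1,\qquad & g'_2&:=v'-P_0s_2/t_2.
\end{alignat*}
Over $\{t_j\neq 0\}$, the common kernel of $w,g_j,w',g'_j$ is exactly the image of $T_2$, so these are fiber coordinates on the cokernel. Both triples satisfy \eqref{glue}, so the cokernel is $\cW^{\oplus 2}$.
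\end{proof}

\subsection{The formal neighbourhood}

\begin{lem}\label{formal}
The formal completion of $X$ along $Z_B$ is isomorphic to that of the total space of $\cN$ along its zero section. Under this isomorphism, $\cO(1,0)$ corresponds to the pull-back of $\cO(1)$.
\end{lem}

\begin{proof}
By Proposition \ref{normal}, $\cN$ is a successive extension of line bundles $\cO(-j)$ with $1\leq j\leq 3$. The tangent bundle $\cT_{Z_B}$ is a sum of $\cO(2)$ and of copies of $\cO$. As $B$ is affine, $H^1(Z_B,\cO(n))=0$ for $n\geq -1$. It follows that $H^1$ vanishes for the bundles
$$\cT_{Z_B}\otimes\cN^{\vee},\qquad \cT_X|_{Z_B}\otimes\Sym^k\cN^{\vee}\ \ (k\geq 2),\qquad \Sym^k\cN^{\vee}\ \ (k\geq 1).$$

Let $Z^{(k)}$ be the $k$-th infinitesimal neighbourhood of the zero section of $\cN$. By the first vanishing, $\cT_X|_{Z_B}\to\cN$ splits. A splitting defines a morphism $Z^{(1)}\to X$ that extends $i$ and induces the identity on conormal bundles. Since $X$ is smooth, the second vanishing allows us to extend it from $Z^{(k-1)}$ to $Z^{(k)}$ for every $k\geq 2$. The resulting morphism of formal completions is an isomorphism on associated graded sheaves, hence an isomorphism. By the third vanishing, the isomorphism $\cO(1,0)|_{Z_B}\simeq\cO(1)$ extends compatibly to all the $Z^{(k)}$.
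\end{proof}

\subsection{Non-existence of the flip}

Let $\hat{X}$ be the formal completion of $X$ along the contracted curve $C:=\PP(U)\times\{b\}$, and set
$$\hat{A}:=\bigoplus_{n\geq 0}\hat{A}_n,\qquad \hat{A}_n:=H^0(\hat{X},\cO(-n,0)).$$
Let $R'$ be the ring of polynomials in $(w,g)\in T_2\times T_{d_1+1}$ that are invariant under $g\mapsto g+P_0w$ for all $P_0\in T_{d_1-1}$. It is the Cox ring of $\bar{H}^{(N-2)}_{2,d_1+1}$.

\begin{prop}\label{quotient}
There is a surjective homomorphism of $\kk$-algebras $\rho:\hat{A}\to R'$ such that $\rho(\hat{A}_0)=\kk$.
\end{prop}

\begin{proof}
We use Lemma \ref{formal} to view $\hat{X}$ as a completion of the total space of $\cN$. Over $\{t_j\neq 0\}$, an element $f\in\hat{A}_n$ is a power series of weight $n$ in the coordinates of $B$ and in the fiber coordinates, with coefficients in $\kk[t_1,t_2,t_j^{-1}]$. Set all these coordinates to zero, except for $P_0$ and those of the first summand $\cW$. We obtain two series $f_1$ and $f_2$, and \eqref{glue} gives
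\begin{equation}\label{f1f2}
f_1(t_1,t_2,P_0,w,g)=f_2\Big(t_1,t_2,P_0,w,g+\frac{P_0w}{t_1t_2}\Big).
\end{equation}
For $P_0=0$, both sides reduce to the same series $f_0(t_1,t_2,w,g)$, whose coefficients must lie in $\kk[t_1,t_2]$. We define $\rho(f):=f_0(0,0,w,g)$. This series has weight $n$ and its variables have positive weights. It is therefore a polynomial, and a constant if $n=0$. The map $\rho$ is clearly a homomorphism.

Now take the part of \eqref{f1f2} that is linear in $P_0$, and extract the coefficient of the Laurent monomial $t_1^{-1}t_2^{-1}$. This monomial does not occur in the series $f_1$ and $f_2$ themselves. What is left is the derivative of $\rho(f)$ with respect to $g$ in the direction $P_0w$, which is thus zero. As $\kk$ has characteristic $0$, this shows that $\rho(f)\in R'$.

Conversely, let $\Phi\in R'$ be bihomogeneous. By \eqref{glue}, $\Phi(w,g_1)=\Phi(w,g_2)$. These two expressions glue to an element $f\in\hat{A}$, and $\rho(f)=\Phi$.
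\end{proof}

\begin{thm}[Theorem \ref{th2}]
The contraction $c$ is small and has no flip, and $X$ is not a Mori dream space.
\end{thm}

\begin{proof}
The contraction is small by Proposition \ref{normal}. By the theorem on formal functions, $\hat{A}$ is obtained from \eqref{flipalg} by base change to the completed local ring $\hat{A}_0$ of $X_0$ at the point $c(C)$. If the flip existed, $\hat{A}$ would thus be a finitely generated $\hat{A}_0$-algebra. By Proposition \ref{quotient}, $R'$ would be a finitely generated $\kk$-algebra. This contradicts Theorem \ref{th1'} applied to $\bar{H}^{(N-2)}_{2,d_1+1}$, because $2(N-2)\leq 4(N-3)\leq (N-3)(d_1+1)$.

On a Mori dream space this flip would exist (\cite{HK} Proposition 1.11), which proves the last assertion.
\end{proof}

\section{Six points on a conic}

In this section, $X:=\bar{H}^{(2)}_{2,3}$, and $x,y,z$ are the coordinates of $\PP^2$. The variety $X$ is the bundle of lines in the cokernel of $S_1\otimes\cO(-1)\to S_3\otimes\cO$ on $\bar{H}_2=\PP^5$. This cokernel has rank $7$ and determinant $\cO(3)$, so $\cO(-K_X)=\cO(9,7)$. Let $\Delta\subset X$ be the discriminant divisor, along which $\{F=G=0\}$ does not consist of six distinct points. Its class is $\cO(12,10)$ (\cite{Bdeg} Exemple 1.11). Therefore,
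\begin{equation}\label{classes}
K_X+\tfrac12\Delta+D\sim_{\QQ}0\quad\textrm{for }D\in|\cO(3,2)|.
\end{equation}
We will use this linear system to construct a klt boundary.

\subsection{Sections of $\cO(3,2)$}

For a non-zero linear form $\ell$, the resultant $\Res_{\ell}$ of the restrictions of $F$ and $G$ to $\{\ell=0\}$ is a section of $\cO(3,2)$. We denote its divisor by $D_{\ell}$.

To construct another section, write $F=f_0x^2+f_1x+f_2$ and $G=g_0x^3+\dots+g_3$, where $f_j$ and $g_j$ are forms of degree $j$ in $y,z$. The remainder of $f_0^2G$ modulo $F$ is $xr_2+r_3$, with
$$r_2=g_0f_1^2-f_0(g_0f_2+g_1f_1)+f_0^2g_2.$$
The coefficients of $r_2$ satisfy \eqref{inv} and have bidegree $(2,1)$. The discriminant of the binary quadratic form $r_2$ vanishes when $f_0=0$. Hence $h:=\disc(r_2)/f_0$ is a section of $\cO(3,2)$.

The substitutions $x\mapsto x+\lambda y+\mu z$ identify $\{f_0\neq 0\}\subset X$ with $\Aff^2\times X_1$, where
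$$X_1:=\{[x^2-q,\ xr_2+r_3]\}\simeq\Aff^3\times\PP^6$$
and $q$ is a quadratic form in $y,z$. On $X_1$, we have $h=\disc(r_2)$. If $\ell\in\langle y,z\rangle$, then $\Res_{\ell}$ is, up to a constant, the value of $r_3^2-qr_2^2$ at the root of $\ell$.

\subsection{Ordering the six points}

Let $Y\subset\Aff^3\times(\PP^2)^6$ be the scheme of those $(q,p_1,\dots,p_6)$ such that all the points $p_j=(x_j:y_j:z_j)$ lie on the conic $\{x^2=q\}$. It is a complete intersection, flat and proper over $\Aff^3$, and $\omega_Y=\cO(-1,\dots,-1)$ by adjunction. For a non-zero $\ell\in\langle y,z\rangle$, let $\eta_{\ell}$ be the rational section $1/\prod_j\ell(p_j)$ of $\omega_Y$. Since $(y_j,z_j)\neq(0,0)$ on $Y$, the affine open sets $Y_{\ell}:=\{\prod_j\ell(p_j)\neq 0\}$ cover $Y$. We let $\GG_m$ act on $Y$ by
$$\lambda\cdot\big(q,(x_j:y_j:z_j)\big):=\big(\lambda^2q,(\lambda x_j:y_j:z_j)\big).$$
We denote by $A_Y(v)$ the log discrepancy of a divisorial valuation $v$ with a center on $Y$, and similarly for $X_1$.

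\begin{lem}\label{lc}
The scheme $Y$ is a normal variety. There is a prime divisor $E$ over $Y$ such that $A_Y(\ord_E)=0$, and such that $A_Y(v)>0$ for every other divisorial valuation. If $f$ is a non-zero rational function with $f(\lambda\cdot\xi)=\lambda^nf(\xi)$, then $\ord_E(f)=n$.
\end{lem}

\begin{proof}
Over $\{q\neq 0\}$, the conics are at worst nodal. Near a node, their family is \'etale-locally given by $\alpha\beta=\disc(q)$, and $\disc(q)$ is part of a coordinate system of the base. So $Y^*:=Y\cap\{q\neq 0\}$ is \'etale-locally the product of a smooth variety and of a normal toric variety $\{\alpha_1\beta_1=\dots=\alpha_k\beta_k\}$. Being Gorenstein, $Y^*$ has canonical singularities. As $Y$ is Cohen--Macaulay and $Y\setminus Y^*$ has codimension $3$, $Y$ is normal. It is irreducible because it is flat over $\Aff^3$ with irreducible generic fiber.

The action of $\GG_m$ grades the rings $\cO(Y_{\ell})$ non-negatively, and the functions of positive degree cut out $Y\setminus Y^*$ as a set. The associated weighted blow-up is the proper birational morphism
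$$Y':=(\Aff^1\times Y^*)/\GG_m\to Y,\qquad (\varepsilon,\xi)\mapsto\varepsilon\cdot\xi.$$
Its exceptional locus is the prime divisor $E:=\{\varepsilon=0\}$. The stabilizer of a point of $Y^*$ has order at most $2$, and is trivial unless all the $x_j$ vanish. By the slice theorem, $Y'$ is \'etale-locally the quotient of $\Aff^1\times\Sigma$ by a finite group acting freely in codimension $1$, where the slice $\Sigma\subset Y^*$ is Gorenstein and canonical. In particular, $(Y',E)$ is purely log terminal, and the last assertion of the lemma holds.

On $Y_{\ell}$, we may normalize the coordinates by $\ell(p_j)=1$. The generator $\eta_{\ell}$ of $\omega_Y$ is then a Poincar\'e residue. The three coefficients of $q$ have weight $2$, the six $x_j$ have weight $1$, the other coordinates have weight $0$, and the six equations have weight $2$. So $\eta_{\ell}$ has weight $6+6-12=0$. Its pull-back to $\Aff^1\times\Sigma$ is thus the product of $d\varepsilon/\varepsilon$ and of a generator of $\omega_{\Sigma}$. This shows that the pull-back of $K_Y$ is $K_{Y'}+E$, and the assertions on log discrepancies follow.
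\end{proof}

\begin{lem}\label{klt}
For every divisorial valuation $v$ with a center on $X_1$, there exists $D\in|\cO(3,2)|$ such that $A_{X_1}(v)-\frac12v(\Delta)-v(D)>0$.
\end{lem}

\begin{proof}
Let $X_1^{\circ}\subset X_1$ be the open set where $G$ vanishes at no singular point of the conic. Its complement has codimension $\geq 2$. Sending $[F,G]$ to the divisor $\{F=G=0\}$ defines a morphism from $X_1^{\circ}$ to the sixth relative symmetric power of the smooth locus of the family of conics. It is an injective morphism between smooth varieties of dimension $9$, hence an open immersion. So $X_1^{\circ}$ is the quotient of an open subset of $Y$ by $\mathfrak{S}_6$. The only branch divisor of this cover is $\Delta$, with ramification index $2$, and the pull-back of $D_{\ell}$ is the divisor of $\prod_j\ell(p_j)$.

The group $\mathfrak{S}_6$ preserves $\eta_{\ell}$ up to sign. Thus $\eta_{\ell}^{\otimes 2}$ descends to a rational bicanonical form on $X_1$, whose divisor is $-\Delta-2D_{\ell}$ by the Hurwitz formula.

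Let $v'$ be a divisorial valuation of $\kk(Y)$ above $v$, with ramification index $r$. It has a center on $Y$, because $Y$ is proper over $\Aff^3$. Choose $\ell\in\langle y,z\rangle$ such that this center meets $Y_{\ell}$. Comparing the orders of $\eta_{\ell}^{\otimes 2}$ along $v'$ and along $v$ gives
$$r\big(A_{X_1}(v)-\tfrac12v(\Delta)-v(D_{\ell})\big)=A_Y(v').$$
If $v'\neq\ord_E$, the right-hand side is positive by Lemma \ref{lc}, and we take $D=D_{\ell}$.

If $v'=\ord_E$, the right-hand side is zero. The action of $\GG_m$ on $Y$ induces the action $(q,r_2,r_3)\mapsto(\lambda^2q,r_2,\lambda r_3)$ on $X_1$, for which $h/\Res_{\ell}$ has weight $-2$. By Lemma \ref{lc}, this function has a pole along $E$. So the divisor $D$ of $h$ satisfies $v(D)<v(D_{\ell})$, which gives the required inequality.
\end{proof}

\begin{thm}[Theorem \ref{th3}]
The variety $X$ is log Fano, hence a Mori dream space.
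\end{thm}

\begin{proof}
Let $\mathfrak{b}$ be the base ideal of $|\cO(3,2)|$. Both $\mathfrak{b}$ and $\Delta$ are $GL_3$-invariant, so on $\{f_0\neq 0\}\simeq\Aff^2\times X_1$ they are pulled back from $X_1$. By Lemma \ref{klt}, the triple $(X,\frac12\Delta,\mathfrak{b})$ is klt on this open set. Its translates cover $X$, so the triple is klt everywhere. Let $D:=\frac12(D'+D'')$, where $D'$ and $D''$ are general members of $|\cO(3,2)|$. By Bertini's theorem on a log resolution, the pair $(X,\frac12\Delta+D)$ is klt.

For a small rational number $\delta>0$, the boundary $\Theta:=(\frac12+\delta)\Delta+(1-6\delta)D$ is still klt. By \eqref{classes}, the class of $-(K_X+\Theta)$ is $\delta(6D-\Delta)$, that is $\delta$ times the class of $\cO(6,2)$. The nef cone of $X$ is spanned by $\cO(1,0)$ and $\cO(2,1)$ (\cite{B12} Proposition 1.1), so this class is ample. Hence $(X,\Theta)$ is log Fano, and $X$ is a Mori dream space by \cite{BCHM} Corollary 1.3.2.
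\end{proof}

\end{document}
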